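\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{coro}{Corollary}
\newtheorem{ex}{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\Id}{\mathbb I}
\newcommand{\one}{\mathbf 1}
\newcommand{\Hn}{H_n^{\mathbb Z}}
\newcommand{\cK}{\mathcal K}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\vol}{\operatorname{vol}}

\title{Exactly How Likely Are Large Elections Tied?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
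In the smoothed social choice framework, an adversary chooses a distribution from a set $\Pi$ for each of $n$ independent voters. Xia proved that if $\Pi$ is strictly positive, then the largest and the smallest probability for the histogram of the votes to lie in a given rational polyhedron are $0$, $\exp(-\Theta(n))$, or of the order of a power of $n$.

We determine these probabilities up to a factor $1+o(1)$, in the exponential case as well as the polynomial case. For every subanalytic $\Pi$, for example every finite or semialgebraic set, and with no positivity assumption, the largest probability is either $0$ or asymptotic to $c\,n^\kappa\rho^n$ on each residue class modulo a fixed integer. Here $\kappa$ is rational and $-\log\rho$ is an explicit relative entropy. The same holds for the smallest probability if $\Pi$ is also strictly positive. Under Xia's assumptions alone, we give an explicit asymptotic equivalent for the largest probability, and show that its leading coefficient need not converge if $\Pi$ is not subanalytic. The results apply to ties under integer positional scoring rules, Copeland, maximin, ranked pairs, Schulze, STV, and Coombs.
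\end{abstract}

\section{Introduction}

Suppose that $n$ agents elect one of $m$ alternatives. An adversary decides what each agent intends to report, and independent noise then perturbs the ballots. How large can the adversary make the probability of a tie? How small? What if the noise cannot produce every ballot?

Under many voting rules, the tied profiles correspond to the integer points of finitely many polyhedra. The main theorem of Xia~\cite{X21} bounds the probability that the histogram of the votes lies in such a polyhedron. It determines this probability up to a constant factor when it is polynomially small, and up to a constant factor \emph{in the exponent} when it is exponentially small. It also assumes that every ballot has probability bounded away from zero, and removing this assumption is the first open direction listed in~\cite{X21}. This leaves the following question.

\begin{center}
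\emph{What is the smoothed likelihood of a tie, up to a factor $1+o(1)$?}
\end{center}

\begin{ex}\label{ex:intro}
Use the plurality rule, and replace each ballot by a uniformly random one with probability $\epsilon\in(0,1)$. Let $m$ divide $n$. By~\cite{X21}, the largest probability of an $m$-way tie is $\Theta(n^{-(m-1)/2})$ and the smallest is $\exp(-\Theta(n))$. Proposition~\ref{prop:plu} shows that they are asymptotic to
\begin{equation}\label{eq:plu}
\frac{m^{m/2}}{(2\pi\epsilon(2-\epsilon)n)^{(m-1)/2}}
\qquad\text{and}\qquad
\frac{m^{m/2}}{(2\pi n)^{(m-1)/2}}\Big(\epsilon^{m-1}\big(m-(m-1)\epsilon\big)\Big)^{n/m}.
\end{equation}
If the noise instead swaps two adjacent alternatives in the ranking, then most rankings have probability zero, and the theorem of~\cite{X21} does not apply.
\end{ex}

\paragraph{The Model.} We use the framework of~\cite{X20,X21}. Let $\Pi$ be a set of distributions over $q$ outcomes, such as the $m!$ rankings. For $\vec\pi\in\Pi^n$, let $X_{\vec\pi}$ be the histogram of $n$ independent votes with distributions $\pi_1,\dots,\pi_n$. This is called a \emph{Poisson multinomial variable (PMV)}. Given a polyhedron $H\subseteq\R^q$ with an integer matrix, the \emph{max-adversary} and the \emph{min-adversary} achieve
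\[
S_n=\sup_{\vec\pi\in\Pi^n}\Pr(X_{\vec\pi}\in H),\qquad I_n=\inf_{\vec\pi\in\Pi^n}\Pr(X_{\vec\pi}\in H).
\]

\paragraph{Our Contributions.} We prove asymptotic equivalents for both quantities.

\medskip\noindent\textbf{Main result, informally put.} \emph{For every subanalytic $\Pi$, on each residue class modulo a fixed integer, $S_n$ is eventually $0$ or $S_n\sim c\,n^\kappa\rho^n$. If $\Pi$ is also strictly positive, the same is true of $I_n$.}
\medskip

Finite sets, Mallows models, and Plackett--Luce models are subanalytic. Table~\ref{tab} compares our results with those of~\cite{X21}. Proposition~\ref{prop:wild} shows that the main result is false without subanalyticity, and Theorem~\ref{thm:union} extends the statement on $S_n$ to unions of polyhedra.

\begin{table}[htp]
\centering\small
\begin{tabular}{|l|l|c|l|}
\hline
 & \textbf{Assumption on $\Pi$} & \textbf{\cite{X21}} & \textbf{This paper}\\ \hline
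$S_n$ & subanalytic, zeros allowed & not covered & $\sim c\,n^\kappa\rho_+^n$\\
$S_n$, $I_n$, polynomial case & strictly positive & $\Theta(n^{\kappa})$ & $\sim c\,n^{\kappa}$, explicit\\
$S_n$, exponential case & strictly positive & $e^{-\Theta(n)}$ & $\sim\Gamma_n n^\kappa\rho_+^n$, explicit, $\Gamma_n=\Theta(1)$\\
$I_n$, exponential case & strictly positive & $e^{-\Theta(n)}$ & $n^{O(1)}\rho_-^n$\\
 & \quad and subanalytic & $e^{-\Theta(n)}$ & $\sim c\,n^\kappa\rho_-^n$, explicit for finite $\Pi$\\ \hline
\end{tabular}
\caption{\small Results on a residue class where the probability is not zero (Theorems~\ref{thm:main} and~\ref{thm:explicit}).\label{tab}}
\end{table}

\paragraph{Technical Innovations.} When $\Pi$ has zeros, the adversary can give the histogram variances of different orders in different directions. We evaluate the probability of a polyhedron in all these regimes, as an arithmetic factor times a Gaussian integral (Lemma~\ref{lem:sum}). The main step is then to show that a strategy that is optimal for one $n$ can be imitated for all large $n$ in the same residue class. We describe strategies by finitely many real parameters, apply o-minimality to this relaxation, and round back to integers without changing the arithmetic factor.

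\subsection{Related Work and Discussions}

\paragraph{Smoothed social choice.} Xia introduced the framework in~\cite{X20}, and in~\cite{X21} used it to answer, up to constant factors, a question of Marchant~\cite{Mar} on ties. His later work on coalitional influence~\cite{X23} also gives orders of magnitude and assumes strict positivity. Flanigan, Halpern, and Psomas~\cite{FHP} study convergence rates in a related model. We borrow from~\cite{X21} the use of Carath\'eodory's theorem and of the proximity theorem of~\cite{CGST}.

\paragraph{Exact asymptotics without an adversary.} Exponential tilting followed by a local limit theorem goes back at least to Bahadur and Ranga Rao~\cite{BR}; see~\cite{Ney,Iltis} for several dimensions. Caizergues et al.~\cite{CDNPR} obtain exact asymptotics for the probability of a generalized Condorcet winner under strictly positive i.i.d.\ votes. When $\Pi$ is a single distribution, our formulas are of this classical kind. The new issues are the optimization over non-identical distributions and the degenerate covariances.

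\paragraph{Poisson multinomial variables.} Hoeffding~\cite{Hoe} studied extremal problems for two outcomes. The decomposition of a PMV into a Gaussian part on blocks of coordinates and a sparse part is due to Daskalakis, Kamath, and Tzamos~\cite{DKT}, and Fourier estimates for PMVs appear in~\cite{DKS}. Lemma~\ref{lem:llt} is a pointwise version of these ideas, which we prove in the form we need.

\section{Preliminaries}

\paragraph{Basic Setting.} Let $\Delta$ be the simplex of distributions over $[q]=\{1,\dots,q\}$, and let $\emptyset\ne\Pi\subseteq\Delta$. We call $\vec\pi\in\Pi^n$ a \emph{strategy}. The set $\Pi$ is \emph{strictly positive} if all $\pi(a)$, for $\pi\in\Pi$ and $a\in[q]$, are bounded away from zero.

Probabilities are affine in each $\pi_j$. Hence $S_n$ and $I_n$ do not change when $\Pi$ is replaced by its closure or by its convex hull $\CH(\Pi)$. We assume that $\Pi$ is closed. We also delete every outcome that has probability zero under all of $\Pi$, setting its coordinate to zero in $H$. Then $\CH(\Pi)$ contains a distribution with full support.

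\paragraph{Polyhedra.} Let $H=\{x:Ax\le b\}$, where $A$ is an integer matrix. Only nonnegative integer points matter, so we round $b$ down and include $x\ge0$ among the inequalities. The \emph{level} of $x$ is $x\cdot\one$, and $\Hn$ is the set of integer points of $H$ at level $n$.

Let $C=\{x:Ax\le0\}$ be the characteristic cone. If $C=\{0\}$, then $\Hn$ is empty for large $n$, so assume $C\neq\{0\}$. Let $Z$ be the set of coordinates that vanish on $C$, and let $J=[q]\setminus Z$. We regard $\R^J$ as a subspace of $\R^q$. The part $x_Z$ is bounded on $H$. Put $\cZ_n=\{x_Z:x\in\Hn\}$, and let $z_n$ be the largest level in $\cZ_n$, with $z_n=0$ if $Z=\emptyset$. If $u\in C$ is a nonzero integer point, then $\cZ_n\subseteq\cZ_{n+u\cdot\one}$. So $\cZ_n$ is eventually periodic.

\paragraph{Subanalytic sets.} By \emph{subanalytic} we mean globally subanalytic~\cite{vdD,DM}. This class contains all semialgebraic sets, and all images of compact semialgebraic sets under real-analytic maps. Appendix~\ref{app:tools} states the properties we use.

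\section{PMV-in-Polyhedron Problem and Main Theorems}

Let $C^*=\{\lambda\in\R^J:\lambda\cdot x\ge0\text{ for all }x\in C\}$. For $\lambda\in C^*$ define
\[
M_\pi(\lambda)=\sum_{a\in J}\pi(a)e^{\lambda_a},\qquad
\pi^\lambda=\Big(\frac{\pi(a)e^{\lambda_a}}{M_\pi(\lambda)}\Big)_{a\in J},\qquad
F_\lambda=\{x\in C:\lambda\cdot x=0\}.
\]
The two exponential rates are
\[
\rho_+=\min_{\lambda\in C^*}\max_{\pi\in\Pi}M_\pi(\lambda),\qquad
\rho_-=\min_{\lambda\in C^*}\min_{\pi\in\Pi}M_\pi(\lambda),
\]
where $\rho_-$ is used only for strictly positive $\Pi$. In Appendix~\ref{app:tools} we check that the minima exist and that, in terms of relative entropy,
\begin{equation}\label{eq:KL}
-\log\rho_+=\min_{\pi\in\CH(\Pi)}\ \min_{x\in C\cap\Delta}\KL(x\|\pi),\qquad
-\log\rho_-=\max_{\pi\in\Pi}\ \min_{x\in C\cap\Delta}\KL(x\|\pi).
\end{equation}
Thus $\rho_+=1$ if and only if $C$ meets $\CH(\Pi)$, and $\rho_-=1$ if and only if $\Pi\subseteq C$. These are the polynomial cases of~\cite{X21}.

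\paragraph{A high-level attempt.} The Chernoff bound suggests the factor $\rho_\pm^n$. After tilting by $\lambda$, the histogram must land near the face $F_\lambda$, which costs a power of $n$. To optimize what remains, the adversary trades off the position of the mean, the covariance, and the use of distributions with a slightly worse value of $M_\pi(\lambda)$. Our main theorem says that this trade-off always ends in a pure power law.

\begin{thm}[\textbf{Exact asymptotics of PMV-in-polyhedron}]\label{thm:main}
For any $\Pi$ and $H$ as above, there is an integer $\ell\ge1$ with the following property. On each residue class modulo $\ell$, either $\Hn=\emptyset$ for all large $n$, so that $S_n=I_n=0$, or the following hold as $n\to\infty$ in the class.
\begin{enumerate}
\item[(a)] $S_n=n^{O(1)}\rho_+^n$. If $\Pi$ is subanalytic, then
\[
S_n\sim c\,n^\kappa\rho_+^n\quad\text{for some $c>0$ and $\kappa\in\mathbb Q$.}
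\]
\item[(b)] If $\Pi$ is strictly positive, then $I_n=n^{O(1)}\rho_-^n$. If it is also subanalytic, then
\[
I_n\sim c'n^{\kappa'}\rho_-^n\quad\text{for some $c'>0$ and $\kappa'\in\mathbb Q$.}
\]
\end{enumerate}
\end{thm}

Here $n^{O(1)}$ denotes a quantity between $n^{-K}$ and $n^K$ for a constant $K$. The constants and exponents may depend on the class. We call the classes of the second kind \emph{active}. All proofs for this section are in Appendix~\ref{app}.

\paragraph{Remarks on the generality and limitations of Theorem~\ref{thm:main}.} Part (a) makes no positivity assumption, and the next proposition shows that its one assumption on $\Pi$ cannot be dropped. There are two limitations. First, we have not removed strict positivity from part (b). Second, the theorem gives $\rho_\pm$ explicitly but only proves that the constants and exponents exist. Theorem~\ref{thm:explicit} computes them in the main cases considered in~\cite{X21}.

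\begin{prop}\label{prop:wild}
For $q=3$, there are a closed, strictly positive $\Pi$ and a polyhedron $H$ such that $S_n=\Theta(n^{-1/2}\rho_+^n)$, but $n^{1/2}\rho_+^{-n}S_n$ converges along no arithmetic progression.
\end{prop}

\subsection{Explicit Constants for Strictly Positive $\Pi$}

Fix an active class and $\lambda\in C^*$ with $F=F_\lambda\ne\{0\}$. Let $L$ be the linear span of $F$, let $d=\dim L$, and put
\[
F^1=F\cap\Delta,\qquad \kappa_\lambda=z_n+\frac{d-|J|}2 .
\]
A probability measure $\nu$ on $\Pi$ describes how often each distribution is used. It has the statistics
\[
\mu_\nu=\int\pi^\lambda\,d\nu,\qquad
\Sigma_\nu=\int\big(\operatorname{diag}(\pi^\lambda)-\pi^\lambda(\pi^\lambda)^\top\big)\,d\nu,\qquad
\gamma_i=\int\frac{\pi(i)}{M_\pi(\lambda)}\,d\nu\quad(i\in Z).
\]

\emph{The Gaussian factor.} Take the density of $N(0,\Sigma_\nu)$ on $\R^J\cap\one^\perp$, using any $|J|-1$ coordinates. For a subset $\cP$ of a translate of $L\cap\one^\perp$, let $g_\nu(\cP)$ be the integral of this density over $\cP$. Throughout, Lebesgue measure on a rational subspace is normalized so that its integer points have covolume one; on $\{0\}$ it is a unit mass. If $\mu_\nu\in F$, let $\cT_\nu$ be the cone generated by $F^1-\mu_\nu$.

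\emph{The arithmetic factor.} Consider the integer points $x\in H+L$ with $x\cdot\one=n$ and $x_Z\cdot\one=z_n$. Choose one from each class modulo $L$, and put
\[
\theta(\nu)=\sum_x e^{-\lambda\cdot x}\prod_{i\in Z}\frac{\gamma_i^{x_i}}{x_i!}.
\]
This sum is positive and finite, and for large $n$ it depends on $n$ only through the residue class. In the polynomial cases, $\lambda=0$ and $Z=\emptyset$, so $\theta$ simply counts the classes.

\begin{thm}[\textbf{Explicit asymptotics}]\label{thm:explicit}
Let $\Pi$ be strictly positive, and let $n\to\infty$ in an active class.
\begin{enumerate}
\item[(a)] Let $\lambda$ attain $\rho_+$. Then $S_n\sim\Gamma_n\,n^{\kappa_\lambda}\rho_+^n$, where
\[
\Gamma_n=\max_\nu\ \theta(\nu)\;g_\nu\big(\sqrt n\,(F^1-\mu_\nu)\big)\,\exp\Big(n\int\log\frac{M_\pi(\lambda)}{\rho_+}\,d\nu\Big)=\Theta(1).
\]
\item[(b)] If $\rho_+=1$ or $\Pi$ is finite, then $\Gamma_n$ converges to
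\[
\sup\ \theta(\nu)\;g_\nu\big(\cT_\nu-t(\mu_{\nu'}-\mu_\nu)\big).
\]
The supremum is over $t\ge0$ and $\nu,\nu'$ supported on $\{\pi:M_\pi(\lambda)=\rho_+\}$ with $\mu_\nu\in F$.
\item[(c)] If $\rho_-=1$ or $\Pi$ is finite, then finitely many $\lambda$ attain $\rho_-$, and
\[
I_n\sim\rho_-^n\,\min_\lambda\Big(n^{\kappa_\lambda}\min_\nu\ \theta(\nu)\,g_\nu(\cT_\nu)\Big).
\]
Here $\lambda$ ranges over these points, and $\nu$ is supported on $\{\pi:M_\pi(\lambda)=\rho_-\}$.
\end{enumerate}
\end{thm}

\paragraph{Remarks on the comparison with~\cite[Theorem 1]{X21}.} Theorem~\ref{thm:explicit} does not assume subanalyticity. In the polynomial cases, $\kappa_0=(\dim C-q)/2$ is the exponent found in~\cite{X21}, and parts (b) and (c) supply the leading constants. In the exponential case, part (a) supplies the rate, the power of $n$, and the leading coefficient. By Carath\'eodory's theorem, only measures with boundedly many atoms need to be considered.

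\subsection{An Extension to Unions of Polyhedra}

\begin{thm}[\textbf{Unions of polyhedra}]\label{thm:union}
Let $\Pi$ be subanalytic, and let $U$ be a finite union of polyhedra with integer matrices. There is an integer $\ell\ge1$ such that on each residue class modulo $\ell$, the quantity $\sup_{\vec\pi\in\Pi^n}\Pr(X_{\vec\pi}\in U)$ is eventually $0$ or is asymptotic to $c\,n^\kappa\rho^n$. Here $c>0$, $\kappa\in\mathbb Q$, and $\rho$ is the largest $\rho_+$ among the polyhedra for which the class is active.
\end{thm}

This does not follow from Theorem~\ref{thm:main} by a union bound, because one strategy can give comparable probability to several polyhedra.

\section{Smoothed Likelihood of Ties}

Let the outcomes be the $m!$ rankings. For a voting rule that returns a set of winners, the \emph{max (min) smoothed likelihood of $k$-way ties} is the supremum (infimum) over $\Pi^n$ of the probability that there are exactly $k$ winners. We use the definitions of the rules in~\cite{X21}.

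\begin{coro}
Fix $2\le k\le m$ and a subanalytic $\Pi$. Consider an integer positional scoring rule, Copeland$_\alpha$, maximin, ranked pairs, Schulze, STV, or Coombs. On each residue class modulo a fixed integer, the max smoothed likelihood of $k$-way ties is eventually $0$ or is asymptotic to $c\,n^\kappa\rho^n$, with $c>0$, $\kappa\in\mathbb Q$, and $0<\rho\le1$.
\end{coro}
\begin{proof}
Under each of these rules, the winners depend only on the signs of finitely many integer linear forms in the histogram. The integer points with a given sign pattern are those of a polyhedron with an integer matrix. Apply Theorem~\ref{thm:union}.
\end{proof}

\begin{prop}\label{prop:plu}
In Example~\ref{ex:intro}, the max and the min smoothed likelihood of $m$-way ties are asymptotic to the two expressions in~\eqref{eq:plu}.
\end{prop}
\begin{proof}
Record only top choices. Then $q=m$, the set $\Pi$ consists of the distributions $(1-\epsilon)e_a+(\epsilon/m)\one$, and $H$ is the ray spanned by $\one$. So $d=1$, $\theta=1$, and $\cT_\nu=\{0\}$. If all off-diagonal entries of $\Sigma_\nu$ equal $-\sigma$, then its principal minors of order $m-1$ equal $m^{m-2}\sigma^{m-1}$.

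For the max-adversary, $\rho_+=1$. Only the uniform $\nu$ has $\mu_\nu\in F$, and it has $\sigma=\epsilon(2-\epsilon)/m^2$. The best $t$ in Theorem~\ref{thm:explicit}(b) is $0$. For the min-adversary, the AM--GM inequality gives $\rho_-=m\prod_a\pi(a)^{1/m}$. Each optimal $\lambda$ belongs to a single $\pi$ and makes $\pi^\lambda$ uniform, so $\sigma=1/m^2$. Apply Theorem~\ref{thm:explicit}(c).
\end{proof}

\section{Future Work}

Three questions remain. Does Theorem~\ref{thm:main}(b) hold without strict positivity, on the classes where $I_n>0$? What are the exact asymptotics of the min-adversary for unions of polyhedra? Can $c$ and $\kappa$ be computed efficiently when $\Pi$ has zeros?

\appendix
\section{Materials for Section 3}\label{app}

\subsection{Proof Sketch and Tools}\label{app:tools}

Lemma~\ref{lem:llt} is a local limit theorem for arbitrary PMVs, and Lemma~\ref{lem:sum} sums it over $H$ along \emph{regular} sequences. Lemmas~\ref{lem:max} and~\ref{lem:min} show that optimal strategies become regular after tilting. Appendix~\ref{app:main} then transfers optimal strategies from a subsequence to the whole residue class.

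We write $f\lesssim g$ for $f=O(g)$, and $f\asymp g$ for $f=\Theta(g)$. In statements about a sequence, the index is suppressed and constants may depend on the sequence. The modulus $\ell$ is a common multiple of finitely many periods that appear below. We fix an active class and take $n$ large, so that $\cZ_n$ is a fixed nonempty set $\cZ$.

\paragraph{Proximity.} For a fixed real matrix $A'$, the distance from $x$ to a nonempty polyhedron $\{y:A'y\le b'\}$ is at most a constant times the largest violation of an inequality by $x$~\cite{Hof}. If $A'$ is integral and the polyhedron has an integer point, then each of its points is within a constant distance of one of its integer points~\cite[Theorem 1]{CGST}. Both constants depend only on $A'$. Together with the decomposition of $H$ as a polytope plus $C$, this gives three facts.
\begin{enumerate}
\item[(P1)] If $z\in\cZ$, $x\cdot\one=n$, and $\dist(x,C)\le r$, then $x$ is within $O(1+r)$ of a point $x'\in\Hn$ with $x'_Z=z$.
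\item[(P2)] For fixed $\lambda\in C^*$ and all $x\in H$, we have $\dist(x,F_\lambda)\lesssim1+\max(\lambda\cdot x,0)$.
\item[(P3)] For $\lambda$ in a bounded subset of $C^*$ and all $x\in H$, we have $\lambda\cdot x\ge-O(1)$.
\end{enumerate}

\paragraph{Poisson approximation.} Suppose that independent trials with finitely many outcomes have non-null outcomes with probabilities $\epsilon_j$. Then the counts of the non-null outcomes are within $\sum_j\epsilon_j^2$, in total variation, of independent Poisson variables with the same means~\cite{LC}.

\paragraph{O-minimality.} Call a set or function \emph{definable} if it is globally subanalytic. We use the following facts~\cite{vdD,Mil,DM}.
\begin{enumerate}
\item[(D1)] Semialgebraic sets are definable, and so are $\exp$ and $\log$ on compact intervals. Definable sets are closed under Boolean operations, products, and projections. Hence suprema, infima, and limits of definable families are definable. A definable subset of $\R$ is a finite union of points and intervals.
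\item[(D2)] If $f(t,s)$ is definable, then for each $s$, as $t\to\infty$, either $f(t,s)$ is eventually zero or $f(t,s)\sim a(s)t^{\kappa(s)}$ with $a(s)\ne0$. The exponents $\kappa(s)$ lie in a finite set of rationals.
\end{enumerate}

\paragraph{The rates.} The cone $C$ contains a vector that is positive on $J$. So a subset of $C^*$ that is bounded above is bounded, and the minima defining $\rho_\pm$ exist. At a minimizer $\lambda$ of a convex function on $C^*$, some subgradient lies in $F_\lambda$. Since $\nabla M_\pi=M_\pi\,\pi^\lambda$, we obtain, for any $\lambda$ attaining $\rho_+$, a probability measure $\nu^*$ with
\begin{equation}\label{eq:saddle}
M_\pi(\lambda)=\rho_+\ \text{on its support},\qquad \int\pi^\lambda\,d\nu^*\in F_\lambda .
\end{equation}
Similarly, if $\lambda$ minimizes a single $M_\pi$, then $\pi^\lambda\in F_\lambda$. For $x\in\Delta$ supported on $J$, we have $\KL(x\|\pi)\ge\lambda\cdot x-\log M_\pi(\lambda)$, with equality at $x=\pi^\lambda$. This proves~\eqref{eq:KL}; for $\rho_+$, equality is attained at $\pi=\int\pi'\,d\nu^*(\pi')$.

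\subsection{A Local Limit Theorem}

Let $X$ be a PMV with distributions $\pi_1,\dots,\pi_n$ and mean $\mu$. For $a\ne b$, put $\sigma_{ab}=\sum_j\pi_j(a)\pi_j(b)$. The covariance $\Sigma$ of $X$ is the Laplacian with these edge weights, that is, $t^\top\Sigma t=\sum_{a<b}\sigma_{ab}(t_a-t_b)^2$. Define
\[
\|v\|^2=v^\top(\Id+\Sigma)^{-1}v,\qquad D=\det(\Id+\Sigma)^{1/2}.
\]
The Euclidean norm is written $|v|$.

A sequence of PMVs \emph{has blocks} if $[q]$ is partitioned so that the weights between blocks are bounded, and each block is connected by edges whose weights tend to infinity. Every sequence has a subsequence with blocks. Let $Y(v)=(v(B))_B$ be the vector of block sums of $v$. The \emph{home} of agent $j$ is a most likely block under $\pi_j$, and the \emph{escape probability} $\epsilon_j$ is the probability of a vote outside it. The weights between blocks are bounded, so $\sum_j\epsilon_j=O(1)$.

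Choose a root in each block, and let $\bar v$ be the vector of non-root coordinates of $v$. Let $\Sigma_0$ be the Laplacian of the weights inside blocks, with the root rows and columns deleted. Its least eigenvalue tends to infinity. Put
\[
Q(v)=\bar v^\top\Sigma_0^{-1}\bar v,\qquad\phi(v)=\det(2\pi\Sigma_0)^{-1/2}e^{-Q(v)/2},
\]
with $\phi=1$ if all blocks are singletons. Write $t=s+u$, where $s$ is constant on blocks and $u$ vanishes at the roots. Then $t^\top(\Id+\Sigma)t\asymp|s|^2+\bar u^\top\Sigma_0\bar u$. Taking determinants and dual norms gives
\begin{equation}\label{eq:norm}
D^2\asymp\det\Sigma_0,\qquad\|v\|^2\asymp|Y(v)|^2+Q(v),\qquad Q(v)=o(|v|^2).
\end{equation}

\begin{lem}\label{lem:llt}
\begin{enumerate}
\item[(i)] $\Pr(X=x)\lesssim e^{-\|x-\mu\|}/D$, with a constant depending only on $q$.
\item[(ii)] Along a sequence with blocks, uniformly in $x\in\Z^q$,
\[
\Pr(X=x)=\Pr\big(Y(X)=Y(x)\big)\,\phi(x-\mu)+o(1/D).
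\]
\item[(iii)] For every $R$ there is $R'$ such that $\Pr(|X-x|\le R')\ge1/(R'D)$ for every PMV and every $x\in\R^q$ with $\|x-\mu\|\le R$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) Take a spanning tree of maximum weight, and put $t_e=t_a-t_b$ for its edges $e=ab$. The weight of any other edge is at most that of each edge on the tree path between its ends. Hence $t^\top\Sigma t\asymp\sum_e\sigma_et_e^2$ and $D^2\asymp\prod_e(1+\sigma_e)$. When all $|t_e|\le\pi$,
\begin{equation}\label{eq:fourier}
|\E e^{it\cdot X}|^2=\prod_j\Big(1-2\sum_{a<b}\pi_j(a)\pi_j(b)\big(1-\cos(t_a-t_b)\big)\Big)\le\exp\Big(-\frac{4}{\pi^2}\sum_e\sigma_et_e^2\Big).
\end{equation}
The coordinates $t_1,(t_e)_e$ are unimodular, so Fourier inversion gives $\Pr(X=x)\lesssim1/D$.

Now tilt each vote by a vector $t$ with $t^\top(\Id+\Sigma)t\le1$. This changes each $\sigma_{ab}$ by a bounded factor, and $\E e^{t\cdot(X-\mu)}\le e^{O(t^\top\Sigma t)}\lesssim1$. The previous bound, applied to the tilted PMV, gives $\Pr(X=x)\lesssim e^{-t\cdot(x-\mu)}/D$. Optimize over $t$.

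(ii) We may assume that the tree is fixed. Its restriction to each block then spans the block. Invert the Fourier transform in the coordinates $s$ and $u_e=y_e/\sqrt{\sigma_e}$, where $e$ runs over the tree edges inside blocks. The Jacobian is of order $1/D$, and~\eqref{eq:fourier} gives a Gaussian majorant in $y$.

For fixed $y$, we have $|u|\to0$ and $u^\top\Sigma u=\bar u^\top\Sigma_0\bar u+o(1)=O(1)$. Let $X_j$ be the indicator vector of vote $j$. The variable $s\cdot X_j$ is constant except with probability $\epsilon_j$, so
\[
|\E e^{i(s+u)\cdot X_j}-\E e^{is\cdot X_j}\,\E e^{iu\cdot X_j}|\lesssim|u|\,\epsilon_j .
\]
These errors sum to $o(1)$. By Lindeberg's theorem for $u\cdot(X-\mu)$,
\[
\E e^{is\cdot X+iu\cdot(X-\mu)}=\E e^{is\cdot X}\;e^{-\bar u^\top\Sigma_0\bar u/2}+o(1).
\]
Dominated convergence gives the claim.

(iii) Otherwise take counterexamples with $R'\to\infty$, and pass to a subsequence with blocks. The vector $Y(X)$ has bounded variance, so it takes some value $y=Y(\mu)+O(1)$ with probability $\gtrsim1$. By~\eqref{eq:norm}, $Y(x)=y+O(1)$. So there is an integer point $x'=x+O(1)$ with $Y(x')=y$. By (ii), $\Pr(X=x')\gtrsim1/D$, a contradiction.
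\end{proof}

\subsection{Summing over the Polyhedron}

Consider a sequence of PMVs with blocks, together with vectors $\lambda\to\lambda_\infty$ in $C^*$ and functions $\chi\to\chi_\infty$ from $\cZ$ to $[0,1]$. Define
\[
\cE=\E\big[e^{-\lambda\cdot X}\chi(X_Z);\,X\in H\big],\qquad
\cK_R=\{x\in H:x\cdot\one=n,\ \|x-\mu\|\le R,\ \lambda\cdot x\le R\}.
\]
Let $\#\cK_R$ be the number of integer points of $\cK_R$. By Lemma~\ref{lem:llt}(i) and (P3), every point contributes $O(1/D)$ to $\cE$, and a point outside $\cK_r$ contributes $O(e^{-r}/D)$. Therefore
\begin{equation}\label{eq:shell}
\cE\lesssim\sum_{r=0}^\infty e^{-r}\,\#\cK_r/D,
\end{equation}
and the terms with $r>R$ bound the contribution from outside $\cK_R$.

An \emph{anchor} is an integer point $x^0\in\cK_{R_0}$, where $R_0\ge0$ is a constant. The sequence is \emph{regular} if it has anchors and a set $T$ of rows of $A$ such that:
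\begin{enumerate}
\item[(R1)] $A_Tx^0$ is constant, and the slack of every other row at $x^0$ tends to infinity;
\item[(R2)] $A_Tv\le0$, $Y(v)=0$, and $\lambda_\infty\cdot v\le0$ together imply $A_Tv=0$;
\item[(R3)] the law of $Y(X-x^0)$ converges to a law $p$.
\end{enumerate}
For a regular sequence, put $L_0=\ker A_T\cap\ker Y$ and
\[
G=\int_{H\cap(x^0+L_0)}e^{-\lambda\cdot x}\phi(x-\mu)\,dx,\qquad
\vartheta=\sum_\xi e^{-\lambda_\infty\cdot\xi}\,\chi_\infty(x^0_Z+\xi_Z)\,p(Y(\xi)).
\]
The sum is over the classes modulo $L_0$ of integer vectors $\xi$ with $\xi\cdot\one=0$ and $A_T(x^0+\xi)\le b_T$. The rows $x_i\ge0$ with $i\in Z$ belong to $T$, so $x^0_Z$ is constant and $\xi_Z$ is well defined. Thus $\vartheta$ does not depend on $n$.

\begin{lem}\label{lem:sum}
\begin{enumerate}
\item[(a)] A sequence with anchors has a subsequence that is regular, for a suitable choice of anchors.
\item[(b)] For a regular sequence, $\lambda_\infty$ vanishes on $\ker A_T$, the sum $\vartheta$ is finite, and $\cE=(\vartheta+o(1))G$. For each fixed $R\ge R_0+1$, we have $G\asymp\#\cK_R/D$, and $\cK_R$ lies within bounded distance of $x^0+L_0$.
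\item[(c)] $G$ changes by a factor $1+o(1)$ under bounded changes of $\mu$ and the $\sigma_{ab}$, and under bounded shifts of $x^0$ along $\ker A_T\cap\one^\perp$.
\end{enumerate}
\end{lem}
\begin{proof}
(a) Slacks are nonnegative integers, so (R1) holds along a subsequence. Choose the subsequence and the anchors so that $T$ is minimal. Suppose that $v$ violates (R2). Write $v=\sum_k\alpha_kv_k$, where $\alpha_k\ge0$ and the $v_k$ are integer generators of the cone $\{A_Tv\le0,\ Y(v)=0\}$. If $t\to\infty$ slowly enough, then $x^0+\sum_k\lfloor t\alpha_k\rfloor v_k$ is again an anchor, by~\eqref{eq:norm}. The slacks outside $T$ still tend to infinity, and so does some slack in $T$. This contradicts minimality. Finally, $Y(X-x^0)$ is tight, so (R3) holds along a further subsequence.

(b) If $v\in\ker A_T$, then $x^0+tv\in H$ for each fixed real $t$ and large $n$. By (P3), $\lambda_\infty\cdot v=0$. Let $R_1=R_0+1$ and $V=(\cK_{R_1}-x^0)\cap L_0$. This convex set contains a ball of $L_0$ about the origin whose radius tends to infinity.

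\emph{Step 1: the shape of $\cK_R$.} Fix $R\ge R_1$. Write $x\in\cK_R$ as $x^0+v'+v''$, with $v'\in L_0$ and $v''\perp L_0$. If $|v''|$ is small compared with the slacks outside $T$, then $x^0+v'/2\in H$. In that case (P3) gives $\lambda\cdot v'\ge-O(1)$, and hence $\lambda\cdot v''\le O(1)$. We also have $A_Tv''\le O(1)$ and $Y(v'')=O(1)$.

If $|v''|$ were unbounded, we could move $x$ towards $x^0$ so that $|v''|\to\infty$ slowly. A limit of $v''/|v''|$ would then lie in $L_0$ by (R2), which is absurd. So $v''$ is bounded. Now $x^0+v'/2\in H$, $\|v'\|=O(1)$, and $\lambda\cdot v'\le O(1)$, so $v'$ lies in a bounded multiple of $V$.

For every $r\ge1$, convexity gives $\cK_r-x^0\subseteq r(\cK_{R_1}-x^0)$. Hence $\#\cK_r\lesssim r^q\vol V$, uniformly in $r$. Also $\#\cK_{R_1}\gtrsim\vol V$, because $V$ contains a large ball. The integrand of $G$ is $\asymp1/D$ on $x^0+V$, and is $O(e^{-r}/D)$ outside $x^0+rV$. Thus $G\asymp\vol V/D$. By~\eqref{eq:shell}, the points outside $\cK_R$ contribute at most $\varepsilon_RG$ to $\cE$, where $\varepsilon_R\to0$ as $R\to\infty$.

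\emph{Step 2: one class.} Fix $\xi$. If $A_T(x^0+\xi)\not\le b_T$, then $x^0+\xi+L_0$ misses $H$. Otherwise, put $\cP_\xi=(H-x^0-\xi)\cap L_0$. This polyhedron is defined by the rows outside $T$, whose slacks tend to infinity. So $\cP_\xi$ lies between $(1-o(1))\cP_0$ and $(1+o(1))\cP_0$, even after it is enlarged or shrunk by a lattice cell.

On any bounded multiple of $V$, the function $e^{-\lambda\cdot v}\phi(x^0+v-\mu)$ changes by a factor $1+o(1)$ under bounded shifts along $L_0$ and under dilations by $1+o(1)$. There $\phi$ also changes by a factor $1+o(1)$ under the shift $\xi$, by~\eqref{eq:norm}. Apply Lemma~\ref{lem:llt}(ii) inside $\cK_R$, where the total error is $o(\vol V/D)$. Compare the resulting sum with the integral, and let $R\to\infty$. It follows that the class of $\xi$ contributes $G$ times its term in $\vartheta$, up to $o(G)$.

\emph{Step 3: all classes.} By Step 1, $\cK_R$ meets only the classes in a finite set that does not depend on $n$, and $\cE\lesssim G$. Summing Step 2 and letting $R\to\infty$ proves (b).

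(c) Such changes multiply $e^{-\lambda\cdot x^0}$ by $1+o(1)$. They change $\Sigma_0$ by a relative error $o(1)$, shift the argument of $\phi$ by $O(1)$, and keep $\cP_0$ between its dilations by $1\pm o(1)$. The comparison of Step 2 applies.
\end{proof}

\subsection{Optimal Strategies Are Regular}

Let $w\in(0,\infty)^q$ have $w_a=e^{\lambda_a}$ for $a\in J$. The \emph{tilt} of $\pi$ is $\tilde\pi(a)=w_a\pi(a)/(w\cdot\pi)$. Using multi-index powers, put $\omega=\max_{z\in\cZ}w_Z^{-z}$ and $\chi(z)=w_Z^{-z}/\omega$. For every strategy,
\begin{equation}\label{eq:tilt}
\Pr(X_{\vec\pi}\in H)=\prod_j(w\cdot\pi_j)\cdot\omega\cdot\cE,
\end{equation}
where $\cE$ is computed for the tilted PMV. From now on, $\mu$, $\Sigma$, $D$, $\cK_R$, blocks, and homes refer to the tilted PMV.

\begin{lem}[\textbf{Max-adversary}]\label{lem:max}
We have $S_n=n^{O(1)}\rho_+^n$. Fix $\lambda$ attaining $\rho_+$, and consider strategies with $\Pr(X_{\vec\pi}\in H)\gtrsim S_n$. Put $w_i=1/(1+\sum_j\pi_j(i))$ for $i\in Z$, and $\delta_j=\log(\rho_+/(w\cdot\pi_j))$. Along a subsequence, $\sum_j|\delta_j|$ is bounded and the tilted sequence is regular with $\vartheta>0$.
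\end{lem}
\begin{proof}
Write $\rho=\rho_+$, $s_n=S_n/\rho^n$, and $F=F_\lambda$. For a finite measure $\nu$ on $\Pi$, define
\[
\beta=\int\Big(1-\frac{M_\pi(\lambda)}\rho\Big)d\nu,\qquad
\tau_i=\int\pi(i)\,d\nu\ \ (i\in Z),\qquad
\hat\mu_a=\frac{e^{\lambda_a}}\rho\int\pi(a)\,d\nu\ \ (a\in J),
\]
and $\hat\mu_Z=0$. Let $\Xi$ be the Laplacian on $[q]$ with weights $\int\pi(a)\pi(b)\,d\nu$ inside $J$ and zero elsewhere. Put
\[
W_R(\nu)=\frac{\max_{z\in\cZ}(1+\tau)^z}{\det(\Id+\Xi)^{1/2}}\;
\vol\big\{x\in\R^q:\dist(x,F)\le R,\ (x-\hat\mu)^\top(\Id+\Xi)^{-1}(x-\hat\mu)\le R^2\big\}.
\]
We identify a strategy with the sum of the point masses at its distributions. The $L_1$ distance from $\tilde\pi$ to $(w_a\pi(a)/\rho)_a$ is $|1-w\cdot\pi/\rho|$. So whenever $w_Z\cdot\tau=O(1)$,
\begin{equation}\label{eq:compare}
\mu=\hat\mu+O(1+\beta),\qquad\text{and $\Id+\Sigma$ and $\Id+\Xi$ agree up to a factor $O(1+\beta)$.}
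\end{equation}
This also holds with $w_Z=0$, provided that all $M_{\pi_j}(\lambda)>0$.

\emph{Step 1: if $\nu$ has mass $n$ and $\beta\le1$, then $s_n\gtrsim W_1(\nu)$.} Let $k$ be a large constant, and scale $\nu$ to mass $n-k$. Since $F$ is a cone, this reduces $W_1$ by at most a bounded factor. By Carath\'eodory's theorem and rounding, there are $n-k$ agents with the same $\beta,\tau,\hat\mu,\Xi$ up to $O(1)$. Only $O(1)$ of them have $M_\pi(\lambda)<\rho/2$, and we replace those by agents with $M_\pi(\lambda)=\rho$. Now $\prod_jM_{\pi_j}(\lambda)\gtrsim\rho^{n-k}$.

Let $z$ attain the maximum in $W_1$. Obtain $z'$ from $z$ by setting to zero the coordinates for which $\tau_i$ is below a suitable constant. Consider all ways to assign the votes $z'$ to distinct agents. The products of the corresponding probabilities sum to $\gtrsim(1+\tau)^z$.

For each assignment, tilt the other agents with $w_Z=0$. Use~\eqref{eq:compare}, and integrate Lemma~\ref{lem:llt}(iii) over the convex body in $W_1$. The tilted histogram is then within $O(1)$ of $F$ with probability $\gtrsim W_1/(1+\tau)^z$, and at such points $e^{-\lambda\cdot x}\gtrsim1$. Undo the tilt and sum over the assignments. With probability $\gtrsim\rho^{n-k}W_1$, the histogram $x$ of the $n-k$ votes has $x_Z=z'$ and $\dist(x,C)\le R_2$, where $R_2$ does not depend on $k$.

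Fix $u\in C\cap\Delta$ with support $J$. By (P1), some $x'\in\Hn$ with $x'_Z=z$ is within $O(1+R_2)$ of $x+ku$. If $k$ is large, then $x'\ge x$. Give the last $k$ agents a distribution in $\CH(\Pi)$ with full support. They cast the votes $x'-x$ with probability $\gtrsim1$. This proves Step 1.

\emph{Step 2: polynomial bounds.} Step 1 and~\eqref{eq:saddle} give $s_n\gtrsim W_1(n\nu^*)\gtrsim n^{-q/2}$. For any strategy, the choice $w_i=1/(1+\tau_i)$ gives
\begin{equation}\label{eq:prod}
\prod_j(w\cdot\pi_j)\le\rho^n\exp(-\beta+|Z|/\rho).
\end{equation}
Since $\cE\lesssim1$, equation~\eqref{eq:tilt} gives $s_n\le n^{O(1)}$.

\emph{Step 3: a doubling inequality.} Let $\nu$ be a strategy from the given sequence. By Step 2, $\beta=O(\log n)$. Pass to a subsequence that has blocks, along which $\chi$ converges and $\nu/n\to\nu_\infty$ weakly. Then $\beta(\nu_\infty)=0$. Also $\hat\mu(\nu_\infty)\in F$. Indeed, otherwise~\eqref{eq:compare} and (P2) would make $\cK_r$ empty for $r$ up to a constant times $\sqrt n$, and $\cE$ would be smaller than every power of $n$.

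For $R\ge1+\beta$, let $\nu'=(1-R^{-2})n\nu_\infty+R^{-2}\nu$. For large $n$, its statistics satisfy
\[
\beta'\le1,\qquad R^{-2}\Xi\preceq\Xi'\preceq2\Xi,\qquad\tau'\ge R^{-2}\tau .
\]
The map $x\mapsto(1-R^{-2})n\hat\mu(\nu_\infty)+R^{-2}x$ sends the body in $W_R(\nu)$ into the body in $W_1(\nu')$. By Step 1, $W_R(\nu)\lesssim R^{O(1)}s_n$, uniformly in $R$.

By~\eqref{eq:compare} and (P2), the unit cubes around the points of $\cK_r$ lie in the body of $W_R(\nu)$ for some $R\asymp(1+\beta)(1+r)$. Hence, for a constant $K$ and all $r\geq0$,
\begin{equation}\label{eq:double}
\omega\,\#\cK_r/D\lesssim\big((1+\beta)(1+r)\big)^Ks_n .
\end{equation}

\emph{Step 4: conclusion.} Let $r_0$ be the least nonnegative integer with $\#\cK_{r_0}>0$. Equations~\eqref{eq:shell}, \eqref{eq:tilt}, \eqref{eq:prod}, and~\eqref{eq:double} give
\[
s_n\lesssim e^{-\beta}\sum_{r\ge r_0}e^{-r}\big((1+\beta)(1+r)\big)^Ks_n .
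\]
So $\beta$ and $r_0$ are bounded. In particular, anchors exist and $\omega\cE\lesssim s_n$. By~\eqref{eq:tilt} and~\eqref{eq:prod}, it follows that $\prod_j(w\cdot\pi_j)\asymp\rho^n$ and $\omega\cE\asymp s_n$. The negative parts of the $\delta_j$ sum to at most $|Z|/\rho$, so $\sum_j|\delta_j|$ is bounded. Pass to a regular subsequence. Lemma~\ref{lem:sum}(b) and~\eqref{eq:double} give $\omega G\lesssim s_n$, and therefore $\vartheta>0$.
\end{proof}

\begin{lem}[\textbf{Min-adversary}]\label{lem:min}
Let $\Pi$ be strictly positive. Then $I_n=n^{O(1)}\rho_-^n$. For a sequence of optimal strategies, let $\lambda$ minimize $\sum_j\log M_{\pi_j}(\lambda)$ over $C^*$. Put $w_i=1/n$ for $i\in Z$, and $\delta_j=\log((w\cdot\pi_j)/\rho_-)$. Then $\lambda$ is bounded, $\delta_j\ge0$, and $\sum_j\delta_j=O(\log n)$. A subsequence is regular with $\vartheta>0$.
\end{lem}
\begin{proof}
Define $\lambda$ and $w$ in this way for an arbitrary sequence of strategies. Comparison with $\lambda=0$ shows that some $M_{\pi_j}(\lambda)\le1$, so $\lambda$ is bounded. The blocks are $J$ and the singletons of $Z$. The first-order condition gives $\sum_j\pi_j^\lambda\in F_\lambda$, and this point is $\mu+O(1)$.

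By (P1), there is an anchor within $O(1)$ of $\mu$ whose $Z$-part has level $z_n$. Pass to a regular subsequence, possibly with other anchors. By Poisson approximation, the tilted $X_Z$ converges to independent Poisson variables with positive means. The original anchors lie in finitely many classes, and each of these classes has a positive term in $\vartheta$. So $\vartheta>0$.

By Lemma~\ref{lem:sum}(b), $n^{-q}\lesssim G\lesssim n^q$. Now~\eqref{eq:tilt} gives $\Pr(X_{\vec\pi}\in H)=n^{O(1)}\prod_jM_{\pi_j}(\lambda)$. This product is at least $\rho_-^n$, with equality when all agents use one optimal distribution. The remaining claims follow.
\end{proof}

\subsection{Power Laws}

\begin{lem}\label{lem:power}
\begin{enumerate}
\item[(a)] Consider a definable family of full-dimensional polyhedra $\cP\subseteq\R^k$ and strictly convex quadratic functions $E$, with $\min_{\cP}E$ bounded. For every $\varepsilon>0$, the integral $\int_{\cP}e^{-E}$ is within a factor $1\pm\varepsilon$ of a definable function of the parameters.
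\item[(b)] Let $(\cD_t)_{t>1}$ be a definable family of sets, with definable functions $\delta\ge-K$ and $t^{-K}\le g\le t^K$ on it. Suppose that for an unbounded set of $t$, some point of $\cD_t$ has $\delta\le K\log t$. Then $\inf_{\cD_t}e^\delta g\sim a\,t^\kappa$ for some $a>0$ and $\kappa\in\mathbb Q$.
\end{enumerate}
\end{lem}
\begin{proof}
(a) Let $E_0=\min_{\cP}E$ and $v(s)=\vol\{x\in\cP:E(x)\le E_0+s\}$. The integral equals $e^{-E_0}\int_0^\infty e^{-s}v(s)\,ds$. By convexity, $v(s)\le v(s')\le(s'/s)^kv(s)$ for $s\le s'$. So a fixed positive combination of finitely many values $v(s_i)$ approximates $\int e^{-s}v(s)\,ds$ with uniformly small relative error.

By John's theorem, every convex body contains a polytope with boundedly many vertices and all but an $\varepsilon$ fraction of its volume; the bound depends only on $k$ and $\varepsilon$. The largest volume of such a polytope is definable. So is $e^{-E_0}$, because $E_0$ is bounded.

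(b) By (D1), $\cD_t$ is nonempty for all large $t$. By (D2), $\inf_{\cD_t}\delta$ is bounded, since it is $O(\log t)$ on an unbounded set. Let $f(t,s)=\inf\{g:\delta\le s\}$, the infimum being over $\cD_t$. This function is nonincreasing in $s$. By (D2), there is a single $\kappa\le K$ such that $f(t,s)\sim a(s)t^\kappa$ for all large $s$. In particular, $\inf_{\cD_t}e^\delta g=O(t^\kappa)$.

The function $a(s)$ is definable, and so is the threshold in $t$ beyond which $f(t,s)\ge a(s)t^\kappa/2$. By (D2), there is $K'$ such that $f(t,s)\ge s^{-K'}t^\kappa$ whenever $s$ is large and $t\ge s^{K'}$.

Points with $\delta>3K\log t$ do not affect the infimum. Points with $s_0\le\delta\le3K\log t$ have $e^\delta g\ge e^\delta\delta^{-K'}t^\kappa$, so they do not affect it either, if $s_0$ is a large constant. On the remaining points, $\delta$ is bounded and $e^\delta g$ is definable. Apply (D2).
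\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{app:main}

Lemmas~\ref{lem:max} and~\ref{lem:min} give the bounds $n^{O(1)}\rho_\pm^n$. Now let $\Pi$ be subanalytic. We treat both adversaries together. Let $s_n$ be $S_n/\rho_+^n$ or $I_n/\rho_-^n$; upper signs refer to the max-adversary. The \emph{loss} of an agent is the number $\delta_j$ defined in the corresponding lemma, and $\delta$ is the total loss.

Take any infinite subset $\cN$ of the residue class, and optimal strategies for $n\in\cN$. After shrinking $\cN$, the tilted sequence is regular, $\vartheta>0$, and
\begin{equation}\label{eq:opt}
s_n\sim e^{\mp\delta}\,\omega\,\vartheta\,G\qquad(n\in\cN).
\end{equation}
In both cases, the negative parts of the losses have bounded sum, and the numbers $w\cdot\pi_j$ lie in a compact subinterval of $(0,\infty)$.

Let $n_B$ be the number of agents with home $B$. The difference $x^0(B)-n_B$ is bounded, because $\sum_j\epsilon_j=O(1)$. Shrink $\cN$ so that these differences are constant, and each $n_B$ is constant or tends to infinity. In the latter case, call $B$ \emph{large}.

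\paragraph{Step 1: a definable relaxation.} Fix a small $\eta>0$. Call an agent \emph{exceptional} if its home is not large, its escape probability exceeds $\eta$, or its loss is below $-\eta$. There are $O(1/\eta)$ such agents. Call the others \emph{ordinary}. For $B'\ne B$, let $r_{BB'}$ be the expected number of ordinary agents with home $B$ whose tilted vote is in $B'$. Pass to a subset $\cN_\eta\subseteq\cN$ on which the number and the homes of the exceptional agents are constant, and on which their tilted distributions and the $r_{BB'}$ converge.

A \emph{relaxed strategy} of size $t\in\R$ consists of:
\begin{itemize}
\item vectors $\lambda\in C^*$ and $w_Z\in(0,1]^Z$, and a real point $x^0$;
\item one distribution in $\Pi$ for each exceptional agent;
\item for each large block, $N$ ordinary distributions in $\Pi$ with this home, and with nonnegative real multiplicities.
\end{itemize}
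The total multiplicity, including the exceptional agents, is $t$. The number $N$ depends only on $q$ and is chosen below. The quantities $\mu,\sigma_{ab},n_B,r_{BB'},\delta,\omega,\chi,G$ are defined by the same formulas as before, with multiplicities. Let $\cD^\eta_t$ be the set of relaxed strategies of size $t$ that satisfy the following conditions.
\begin{enumerate}
\item The quantities $A_Tx^0$ and $x^0(B)-n_B$, and $n_B$ for $B$ not large, have their constant values.
\item The quantities $\|x^0-\mu\|$, $|\lambda\cdot x^0|$, $-\delta$, the weights between blocks, and all $|\log(w\cdot\pi)|$ obey the upper bounds that hold on $\cN$. These bounds do not depend on $\eta$.
\item The slacks outside $T$, and the weights $\sigma_{ab}$ that tend to infinity on $\cN$, are at least $1/\eta$.
\item The vector $\lambda$, the function $\chi$, the exceptional tilted distributions, and the $r_{BB'}$ are within $\eta^2$ of their limits on $\cN_\eta$.
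\item Every ordinary distribution has escape probability at most $\eta$ and loss at least $-\eta$. In each large block, one of them, called \emph{special}, has multiplicity at least $1/\eta$ and loss at most $\eta$.
\end{enumerate}
This is a definable family.

The optimal strategy for a large $n\in\cN_\eta$ gives a point of $\cD^\eta_n$ with the same $\delta$, $\omega$, and $G$. To see this, apply Carath\'eodory's theorem to the ordinary agents of each large block. Preserve their number and their contributions to $\mu$, the $\sigma_{ab}$, $\sum\delta_j$, and $\sum|\delta_j|$. This determines $N$. The distribution with the largest multiplicity then has loss tending to zero. For the max-adversary, this is because $\sum|\delta_j|=O(1)$. For the min-adversary, $\sum|\delta_j|=O(\log n)$ and the only large block is $J$, with $n_J=n$.

\paragraph{Step 2: rounding.} Let $n$ be \emph{any} large integer in the residue class, and take a point of $\cD^\eta_n$. Its vector $x^0$ has level $n$. It lies in the rational affine subspace on which $A_Tx$, and $x(B)$ for $B$ not large, have their constant values.

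The levels of the integer points of this subspace form an arithmetic progression that contains $\cN$. Its difference depends only on $T$, the blocks, and which blocks are large. There are finitely many possibilities, so we may assume that the difference divides $\ell$. The subspace therefore has integer points at level $n$, and we replace $x^0$ by one of them at distance $O(1)$.

Change the $n_B$ so that the differences $x^0(B)-n_B$ are preserved. Round all multiplicities down, and obtain the new $n_B$ by adjusting the special multiplicities by $O(1)$. This gives a strategy in $\Pi^n$, which we tilt by the same $w$. The rounding changes $\mu$ and the $\sigma_{ab}$ by $O(1)$, changes the $r_{BB'}$ by $O(\eta)$, and increases $\delta$ by at most $O(\eta)$. These constants do not depend on $\eta$.

Consider any sequence of such rounded strategies with $\eta\to0$. It has the original blocks, $T$, $A_Tx^0$, $\lambda_\infty$, and $\chi_\infty$, so it satisfies (R1) and (R2). Up to a constant vector, $Y(X-x^0)$ is the sum of the agents' displacements from their homes. By Poisson approximation, its law is within $O(\eta)$ of the law given by the limiting exceptional distributions and by independent Poisson variables with the limiting means $r_{BB'}$. The same is true along $\cN_\eta$, and hence of $p$. So (R3) holds with the original $p$, and $\vartheta$ is unchanged.

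Lemma~\ref{lem:sum}(b,c) and~\eqref{eq:tilt} now give the following. For every $\varepsilon>0$ there is $\eta>0$ such that, for all large $n$ in the class and all points of $\cD^\eta_n$,
\begin{equation}\label{eq:transfer}
s_n\ge(1-\varepsilon)\,e^{-\delta}\omega\vartheta G\quad\text{(max)},\qquad\qquad
s_n\le(1+\varepsilon)\,e^{\delta}\omega\vartheta G\quad\text{(min)}.
\end{equation}
Indeed, a sequence of violations with $\eta\to0$ would contradict that lemma.

\paragraph{Step 3: conclusion.} By Lemma~\ref{lem:power}(a), $G$ is within a factor $1\pm\varepsilon$ of a definable function $\hat G$ on $\cD^\eta$. Restrict $\cD^\eta_t$ to the points with $t^{-K}\le\omega\hat G\le t^K$. For large $K$, this keeps the points that come from optimal strategies.

Apply Lemma~\ref{lem:power}(b) with $g=(\omega\hat G)^{\mp1}$. It shows that the supremum, respectively the infimum, of $e^{\mp\delta}\omega\vartheta\hat G$ over $\cD^\eta_t$ is asymptotic to some $a\,t^\kappa$. For the max-adversary and small $\varepsilon$, equations~\eqref{eq:transfer} and~\eqref{eq:opt} give
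\[
s_n\ge(1-3\varepsilon)\,a\,n^\kappa\ \text{ for all large $n$ in the class},\qquad
s_n\le(1+3\varepsilon)\,a\,n^\kappa\ \text{ for all large $n\in\cN_\eta$}.
\]
Such a pair $(a,\kappa)$ exists for every $\cN$ and $\varepsilon$. Comparing two pairs shows that $\kappa$ is always the same. Now choose $\cN$ along which $s_n/n^\kappa$ tends to its upper limit. The upper and lower limits of $s_n/n^\kappa$ are then positive and finite, and their ratio is at most $(1+3\varepsilon)/(1-3\varepsilon)$. Letting $\varepsilon\to0$ shows that they are equal. For the min-adversary, the two bounds exchange roles and we use the lower limit. \qed

\subsection{Proof of Theorem~\ref{thm:explicit}}

Fix $\lambda\in C^*$ with $F=F_\lambda\ne\{0\}$. The sum $\theta$ converges by (P2), and it is continuous in $\nu$. Translation by an integer point of $F$ shows that it is periodic in $n$. We first prove that, uniformly over strategies with empirical distribution $\nu$,
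\begin{equation}\label{eq:E}
\Pr(X_{\vec\pi}\in H)=\prod_jM_{\pi_j}(\lambda)\cdot n^{\kappa_\lambda}\Big(\theta(\nu)\,g_\nu\big(\sqrt n\,(F^1-\mu_\nu)\big)+o(1)\Big).
\end{equation}
It suffices to prove this along subsequences, so assume that $\nu$ converges. Tilt with $w_i=1/n$ for $i\in Z$. The blocks are $J$ and the singletons of $Z$. We have $\omega=n^{z_n}$, $D\asymp n^{(|J|-1)/2}$, and $\mu=n\mu_\nu+O(1)$. By (P2), $\#\cK_r\lesssim(1+r)^qn^{(d-1)/2}$. If $\sqrt n\dist(\mu_\nu,F^1)\to\infty$, then~\eqref{eq:shell} shows that both sides of~\eqref{eq:E} are negligible on the stated scale.

Otherwise we may assume that this distance is bounded. Let $y\in nF^1$ be nearest to $n\mu_\nu$, and fix $u$ in the relative interior of $F^1$. By (P1), there is an anchor $x^0$ within $O(1)$ of $(1-n^{-1/2})y+\sqrt n\,u$. Along a subsequence, (R1) holds with $T$ the set of rows that vanish on $F$. Here $\ker A_T=L$ and $H+L=\{x:A_Tx\le b_T\}$. If $A_Tv\le0$ and $\lambda\cdot v\le0$, then $u+\varepsilon v\in F$ for small $\varepsilon>0$, which gives (R2). The tilted $X_Z$ converges to independent Poisson variables with means $\lim\gamma_i$, which gives (R3).

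We have $L_0=L\cap\one^\perp$. The slice $H\cap(x^0+L_0)$ differs from $nF^1$ by a bounded translation and bounded shifts of its facets. Rescaling by $\sqrt n$ gives
\[
G=e^{-\lambda\cdot x^0}n^{(d-|J|)/2}\big(g_\nu(\sqrt n\,(F^1-\mu_\nu))+o(1)\big).
\]
Also,
\[
e^{-\lambda\cdot x^0}\vartheta=e^{-\sum_i\gamma_i}\theta(\nu)+o(1),\qquad
\prod_j(w\cdot\pi_j)=e^{\sum_i\gamma_i+o(1)}\prod_jM_{\pi_j}(\lambda).
\]
Lemma~\ref{lem:sum}(b) and~\eqref{eq:tilt} now give~\eqref{eq:E}.

Write $\Psi_n(\nu)=\theta(\nu)g_\nu(\sqrt n(F^1-\mu_\nu))$. This is bounded. It changes by $o(1)$ if $\nu$ changes by $o(n^{-1/2})$ in total variation, or if the statistics of $\nu$ change by $O(1/n)$. If $\mu_\nu\in F$, then $\Psi_n(\nu)$ is positive and increases with $n$ to $\theta(\nu)g_\nu(\cT_\nu)$.

\emph{(a)} By~\eqref{eq:saddle}, $F\ne\{0\}$ and $\Gamma_n\ge\Psi_n(\nu^*)\gtrsim1$. The upper bound on $S_n$ follows from~\eqref{eq:E}. For the lower bound, take a maximizing $\nu$ with boundedly many atoms. Round the multiplicities in $n\nu$ down, and give the remaining agents the atom with the largest $M_\pi(\lambda)$. This does not decrease the exponential factor, and it changes $\Psi_n$ by $o(1)$.

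\emph{(b)} Let $\Pi_\lambda=\{\pi:M_\pi(\lambda)=\rho_+\}$. If $\rho_+=1$, then $Z=\emptyset$, $\lambda=0$, and $\Pi_\lambda=\Pi$. If $\Pi$ is finite, then a maximizing $\nu$ has mass $O(1/n)$ outside $\Pi_\lambda$. In both cases, $\Gamma_n=\max\Psi_n+o(1)$, where the maximum is over measures on $\Pi_\lambda$.

Given $\nu,\nu',t$ as in the statement, use the measure $(1-t/\sqrt n)\nu+(t/\sqrt n)\nu'$. Its value of $\Psi_n$ tends to $\theta(\nu)g_\nu(\cT_\nu-t(\mu_{\nu'}-\mu_\nu))$. Conversely, let maximizers $\nu_n$ converge to $\nu$ along a subsequence. Then $\mu_\nu\in F$, since otherwise $\Psi_n(\nu_n)\to0$. Moreover,
\[
\sqrt n\,(F^1-\mu_{\nu_n})\subseteq\cT_\nu-\sqrt n\,(\mu_{\nu_n}-\mu_\nu).
\]
The functional $g_{\nu_n}$ converges to $g_\nu$ uniformly over its arguments. So $\Psi_n(\nu_n)$ is at most the stated supremum plus $o(1)$.

\emph{(c)} Each $M_\pi$ is strictly convex, so it has a unique minimizer on $C^*$. If $\rho_-=1$, this minimizer is $0$ for every $\pi$. So in both cases, finitely many $\lambda$ attain $\rho_-$. For such a $\lambda$, put $\Pi_\lambda=\{\pi:M_\pi(\lambda)=\rho_-\}$. Every measure $\nu$ on $\Pi_\lambda$ has $\mu_\nu\in F_\lambda$. By monotonicity and compactness, the minimum of $\Psi_n$ over these measures increases to $\min_\nu\theta(\nu)g_\nu(\cT_\nu)$. Rounding and~\eqref{eq:E} give the upper bound on $I_n$, and also the lower bound when $\rho_-=1$.

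For finite $\Pi$, take optimal strategies and a subsequence along which the tilts of Lemma~\ref{lem:min} converge to some $\lambda$. The total loss is $O(\log n)$. So $\lambda$ attains $\rho_-$, and all but $O(\log n)$ agents use $\Pi_\lambda$. Apply~\eqref{eq:E} with this $\lambda$. The product is at least $\rho_-^n$, and moving those agents to $\Pi_\lambda$ changes $\Psi_n$ by $o(1)$. This gives the lower bound. \qed

\subsection{Proof of Theorem~\ref{thm:union}}

On integer points, the negation of an integer inequality is another such inequality. So we may assume that the polyhedra $H_1,H_2,\dots$ of the union have no integer points in common. Fix a residue class that is active for some of them. Let $S_n$ now refer to $U$. By Theorem~\ref{thm:main}(a) and the union bound, $S_n=n^{O(1)}\rho^n$.

Take optimal strategies on an infinite set $\cN$. Shrink $\cN$ so that each $H_i$ has probability either $o(S_n)$ or $\gtrsim S_n$, and discard the polyhedra of the first kind. Lemma~\ref{lem:max} applies to each remaining $H_i$, and its rate is $\rho$. It provides a tilt, blocks, an anchor $x^{0,i}$, a set $T_i$, and losses with bounded absolute sum. Thus, on $\cN$,
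\begin{equation}\label{eq:usum}
S_n/\rho^n\sim\sum_ie^{-\delta^{(i)}}\omega_i\vartheta_iG_i .
\end{equation}
We repeat Appendix~\ref{app:main} for all these polyhedra at once, with the following changes.

In Step 1, the \emph{type} $\alpha$ of an agent is the tuple of its homes, and $n_\alpha$ is the number of agents of that type. A type is large if $n_\alpha\to\infty$; the other $n_\alpha$ are made constant. An agent is exceptional if its type is not large, or if for some $i$ its escape probability or the absolute value of its loss exceeds $\eta$. A relaxed strategy has one tilt and one anchor for each $i$, and boundedly many ordinary distributions for each large type. We impose conditions 1--4 for each $i$, fix the $n_\alpha$ that are not large, and bound every $|\delta^{(i)}|$. In condition 5, all losses of ordinary distributions have absolute value at most $\eta$, and each large type has a special distribution.

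In Step 2, we round the anchors and the $n_\alpha$ together. They lie in a rational affine subspace, on which the following are constant: the vectors $A_{T_i}x^{0,i}$; the differences between $x^{0,i}(B)$ and the number of agents whose $i$-th home is $B$; and the $n_\alpha$ that are not large. Its direction again has finitely many possibilities, so it has integer points with $\sum_\alpha n_\alpha=n$ for every $n$ in the class. After rounding, each $\vartheta_i$ is unchanged in the limit, and each $\delta^{(i)}$ changes by $O(\eta)$. The discarded polyhedra can only add probability. So~\eqref{eq:transfer} holds with the sum in~\eqref{eq:usum}.

In Step 3, the losses are bounded, so this sum is definable once each $G_i$ is replaced by $\hat G_i$. By (D2), its supremum is asymptotic to a power of $t$. The rest of the argument is unchanged. \qed

\subsection{Proof of Proposition~\ref{prop:wild}}

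Let $H=\{x\ge0:x_1\ge x_2+x_3,\ x_2\ge x_3\}$ and $a_k=2^{-k^2}$. Let $\Pi$ consist of the distributions
\[
\pi_s=\big(\tfrac14-2s^2,\ \tfrac38+s^2+s,\ \tfrac38+s^2-s\big),\qquad s\in\{0\}\cup\{a_k:k\ge2\}.
\]
For $\lambda=\frac12\log3\cdot(1,-1,-1)$, we have $M_{\pi_s}(\lambda)=\frac{\sqrt3}2(1-\frac83s^2)$ and $\pi_0^\lambda=(\frac12,\frac14,\frac14)\in F_\lambda$. So $\lambda$ attains $\rho_+=\sqrt3/2$. Also $d=2$, $\kappa_\lambda=-1/2$, and $\theta$ does not depend on $\nu$. By Theorem~\ref{thm:explicit}(a), it suffices to show that $\Gamma_n$ has no limit along any arithmetic progression.

Since $\Gamma_n\gtrsim1$, only measures with $n\int s^2\,d\nu=O(1)$ matter. Under $\pi_s^\lambda$, the first coordinate has mean $\frac12+O(s^2)$, and the difference of the other two has mean $\frac43s+O(s^3)$. At $s=0$, these two variables are uncorrelated, with variances $\frac14$ and $\frac12$. Writing $\Phi$ for the standard normal distribution function, we obtain
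\[
g_\nu\big(\sqrt n\,(F^1-\mu_\nu)\big)=\sqrt{2/\pi}\;\Phi\Big(\tfrac{4\sqrt2}3\sqrt n\int s\,d\nu\Big)+o(1).
\]

Choose $n\sim1/(a_ka_{k+1})$ in the progression. Then
\[
\sqrt n\int s\,d\nu\le\sqrt n\,a_{k+1}+\frac{n\int s^2\,d\nu}{\sqrt n\,a_k}\longrightarrow0,
\]
so $\Gamma_n/(\theta\sqrt{2/\pi})\to1/2$. Now choose $n\sim h^2/a_k^2$ instead, and let $\nu$ be the point mass at $\pi_{a_k}$. The lower limit of the same ratio is then at least $e^{-8h^2/3}\Phi(4\sqrt2h/3)$, which exceeds $1/2$ for small $h>0$. Both choices can be made within one residue class modulo $\ell$, on which $\theta$ is constant. \qed

\end{document}
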